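\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem 6.1}
\newtheorem*{theoremB}{Theorem 5.3}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
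\newcommand{\rev}{\mathrm{rev}}

\begin{document}

\title[Semisimple factorizable Hopf algebras]{On the central charge and the
dimension of semisimple factorizable Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Factorizable Hopf algebra; modular category; Gauss sum; central
charge; braided $G$-crossed fusion category}
\subjclass[2020]{16T05; 18M20}

\begin{abstract}
Let $H$ be a semisimple factorizable Hopf algebra in characteristic zero. We
show that $\dim H=4^am$ with $m$ odd, and that the square of the Gauss sum of
$H$ equals $(-1)^{(m-1)/2}\dim H$. Hence the central charge of $H$ is congruent
to $m-1$ modulo $4$. In particular it is even, which proves a conjecture of
Sommerh\"auser and Zhu. We also determine all pairs of numbers that occur as
the dimension and the Gauss sum of such a Hopf algebra.
\end{abstract}

\maketitle

\section{Introduction}

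\emph{Factorizable} Hopf algebras are the quasitriangular Hopf algebras $(H,R)$
for which the tensor $R_{21}R$ is non-degenerate. The semisimple ones correspond
to the modular categories that admit a fiber functor. Such a Hopf algebra has
two \emph{Gauss sums},
$$\tau^+(H)=\chi_{\rm reg}(u^{-1}),\qquad \tau^-(H)=\chi_{\rm reg}(u),$$
where $u$ is the Drinfeld element and $\chi_{\rm reg}$ is the regular character.
Their product is $\dim H$. The \emph{central charge} $c$ of $H$ is defined,
modulo $8$, by $\tau^+(H)=e^{2\pi ic/8}\sqrt{\dim H}$. For a cyclic group of odd
order with its standard $R$-matrix, $\tau^+(H)$ is the classical quadratic Gauss
sum.

\medbreak
Our base field is $\CC$. The main theorem carries over to every field of
characteristic zero, because $(H,R)$ is defined over a finitely generated
subfield.

\medbreak
Sommerh\"auser and Zhu proved in \cite{SZ2} that $c$ is always an integer. When
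$\dim H$ is odd they showed that $\tau^+(H)=(-1)^{(\dim H-1)/2}\tau^-(H)$, so
that $c$ is even. They conjectured that \emph{$c$ is even for every semisimple
factorizable Hopf algebra}. A proof has to use the fiber functor: the semion
category is an integral modular category of dimension $2$ and central charge
$1$. Chakravarthy, Czenky and Plavnik showed that a modular category of
Frobenius-Perron dimension $2$ modulo $4$ has a semion factor \cite{CCP}, and
this excludes such dimensions for $H$; see \cite{BuD} for a related splitting in
almost square-free dimension. As far as we know, the conjecture has remained
open in dimensions divisible by $4$.

Our first main result proves the conjecture and determines the Gauss sum up to
sign.

\begin{theoremA}
Let $H$ be a semisimple factorizable Hopf algebra. Then $\dim H=4^am$ for some
$a\geq 0$ and some odd integer $m$, and
$$\tau^+(H)^2=(-1)^{(m-1)/2}\dim H.$$
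Equivalently, the central charge of $H$ is congruent to $m-1$ modulo $4$. In
particular, it is an even integer.
\end{theoremA}

No solvability or group-theoretical hypothesis is made on $H$. The theorem is
sharp: if $4^am>1$, then both square roots occur as Gauss sums (Proposition
\ref{realize}).

\medbreak
We give three applications. The Hopf symbol of \cite{SZ1} is a Jacobi symbol in
every dimension (Corollary \ref{symbol}). The projective action of the modular
group attached to $H$ lifts to a linear action of $SL(2,\Zz/N\Zz)$, where $N$ is
the order of $u$ (Corollary \ref{linear}); for Drinfeld doubles this was shown
in \cite{SZ1}. Lastly, we find the Witt classes of the weakly group-theoretical
semisimple factorizable Hopf algebras (Corollary \ref{witt}).

\medbreak
The idea of passing to a smaller category comes from the classification of
almost square-free modular
categories by Dong and Natale \cite{DN}. They de-equivariantize in order to
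reach a smaller non-degenerate category with a group of braided symmetries. They
then extract arithmetic information from that action, using that an isometry of
a metric group of prime order is $\pm1$. Here no Tannakian subcategory is given,
but the $R$-matrix provides both the smaller category and the symmetry. What
decides the answer is the number of simple objects on which the symmetry acts as
$-1$, that is, as duality.

Say that $(H,R)$ has \emph{full rank} if the tensor $R$ is itself
non-degenerate. Lemma \ref{descent} reduces Theorem \ref{main} to this case,
which is described by our second main result.

\begin{theoremB}
Let $(H,R)$ be a semisimple factorizable Hopf algebra of full rank, and let
$\varphi$ be the Hopf automorphism of $H$ with
$(\id\otimes\varphi)(R)=R_{21}^{-1}$. Let $n$ be the number of isomorphism
classes of simple modules $X$ with $\varphi X\cong X^*$. Then:

(1)\, $\varphi$ fixes no nontrivial simple module, and $n$ is odd.

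(2)\, $\tau^+(H)^2=(-1)^{(n-1)/2}\dim H$.

(3)\, $\dim H=nd^2$ for some integer $d$.
\end{theoremB}

Several steps of the proof have classical models. The automorphism $\varphi$ is
an analogue of the Cayley transform of a classical $r$-matrix \cite{BD, RS}. The
use of a double in Lemma \ref{descent} goes back to \cite{Ra2, Sch}. Determinants
were applied to Gauss sums by Schur \cite{Schur}, and to modular data in
\cite{AM, Va, SZ2}; we twist the determinant by $\varphi$, which cancels the
contribution of every nontrivial simple object. Lemma \ref{indicator} computes a
twisted Frobenius-Schur indicator, in the spirit of \cite{KM, SV}. The
orthogonality relation behind part (3) is a case of the unitarity of crossed
$S$-matrices \cite{De}.

\medbreak
Section \ref{prelim} fixes notation and states the known results that we need.
Section \ref{sec-descent} contains the reduction to full rank and the
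construction of $\varphi$. Section \ref{sec-gauss} computes the Gauss sum of any
modular category with a fixed-point-free autoequivalence. In Section
\ref{sec-dim} we gauge the action of $\varphi^2$ and prove Theorem
\ref{fullrank}. Theorem \ref{main} and its consequences are proved in Section
\ref{sec-main}.

\section{Preliminaries}\label{prelim}

Our general references are \cite{EGNO, DGNO} for fusion categories and \cite{Mo}
for Hopf algebras. The set of isomorphism classes of simple objects of $\C$ is
written $\Irr(\C)$, and its Grothendieck ring is written $K_0(\C)$.

\subsection{Modular categories and Gauss sums}\label{sub-modular}
An integral fusion category has a unique spherical structure in which the
dimension $d_X$ of each object $X$ equals $\FPdim X$ \cite[Propositions 8.23 and
8.24]{ENO1}. We always use this structure. Thus an integral non-degenerate
braided fusion category is modular.

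Let $\C$ be a modular category. The twists $\theta_X$, $X\in\Irr(\C)$, are roots
of unity \cite{Va}. Put $\dim\C=\sum_Xd_X^2$ and
$\tau^\pm(\C)=\sum_Xd_X^2\theta_X^{\pm1}$. The Gauss sums are multiplicative
under $\boxtimes$, and
$$\tau^+(\C)\tau^-(\C)=\dim\C,\qquad \tau^+(\C^{\rev})=\tau^-(\C),$$
where $\C^{\rev}$ carries the reverse braiding.

Let $s_{X,Y}$ be the trace of the double braiding $c_{Y,X}c_{X,Y}$. Define
matrices indexed by $\Irr(\C)$ by $S=(s_{X^*,Y})$, $T=(\theta_X\delta_{X,Y})$ and
$J=(\delta_{X^*,Y})$. By \cite[Theorem 3.1.7]{BK},
\begin{equation}\label{relations}
(ST)^3=\tau^+(\C)\,S^2,\qquad S^2=(\dim\C)\,J.
\end{equation}
The ring homomorphisms $K_0(\C)\to\CC$ are the maps $\chi_W(V)=s_{V,W}/d_W$, for
$W\in\Irr(\C)$, and
\begin{equation}\label{orth}
\sum_{V\in\Irr(\C)}s_{V,W}\,\overline{s_{V,W'}}=\delta_{W,W'}\dim\C.
\end{equation}
If $\lambda$ is invertible with $d_\lambda=1$ and $V$ is simple, then the double
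braiding of $\lambda$ and $V$ is the scalar $\chi_V(\lambda)$. Consequently
\begin{equation}\label{invertible}
s_{V,\lambda\otimes W}=\chi_V(\lambda)\,s_{V,W},\qquad
\theta_{\lambda\otimes W}=\chi_W(\lambda)\,\theta_\lambda\theta_W
\end{equation}
for all simple objects $V$ and $W$.

\medbreak
We need three more facts.
\begin{enumerate}
\item[(a)] A braided tensor functor between braided fusion categories is fully
faithful if its source is non-degenerate \cite[Corollary 3.26]{DMNO}.
\item[(b)] If $\B$ is a modular subcategory of $\C$, then its M\"uger
centralizer $\B'$ is modular and $\C\cong\B\boxtimes\B'$ \cite[Theorem
4.2]{Mu2}.
\item[(c)] The Drinfeld center $\Zc(\A)$ of a spherical fusion category $\A$ is
modular, with dimension $(\dim\A)^2$ and with both Gauss sums equal to $\dim\A$
\cite[Theorem 1.2]{Mu1}.
\end{enumerate}

\subsection{Factorizable Hopf algebras}\label{sub-hopf}
Let $H$ be a semisimple Hopf algebra with antipode $\Ss$. By the Larson-Radford
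theorem, $\Ss^2=\id$. Every Hopf subalgebra of $H$ is semisimple, and its
dimension divides $\dim H$ by the Nichols-Zoeller theorem. The group of Hopf
automorphisms of $H$ is finite \cite{Ra1}.

An $R$-matrix is an invertible element $R\in H\otimes H$ such that
$R\Delta(h)=\Delta^{\rm op}(h)R$ for all $h\in H$, and
\begin{equation}\label{qt}
(\Delta\otimes\id)(R)=R_{13}R_{23},\qquad (\id\otimes\Delta)(R)=R_{13}R_{12}.
\end{equation}
We write $R=\sum R^1\otimes R^2$, and $\sum r^1\otimes r^2$ for a second copy of
$R$. One has $R^{-1}=(\Ss\otimes\id)(R)=(\id\otimes\Ss)(R)$. The element
\begin{equation}\label{reverse}
R_{21}^{-1}=\sum\Ss(R^2)\otimes R^1
\end{equation}
is again an $R$-matrix. The category $\Rep H$ is braided by
$x\otimes y\mapsto\sum R^2y\otimes R^1x$. Its twist is the action of $u^{-1}$,
where $u=\sum\Ss(R^2)R^1$.

The pair $(H,R)$ is factorizable if the map $H^*\to H$,
$f\mapsto(f\otimes\id)(R_{21}R)$, is bijective. This holds exactly when $\Rep H$
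is modular \cite{Ta}, and then $\tau^\pm(H)=\tau^\pm(\Rep H)$. Conversely, by
Tannaka reconstruction, a non-degenerate braided fusion category with a fiber
functor is equivalent to $\Rep H$ for some semisimple factorizable $H$.

\subsection{Braided $G$-crossed fusion categories and gauging}\label{sub-gauge}
Suppose that a finite group $G$ acts by braided autoequivalences on a
non-degenerate braided fusion category $\C$. The action extends to a faithfully
graded braided $G$-crossed fusion category $\D=\bigoplus_{g\in G}\D_g$ with
$\D_e=\C$ if and only if an obstruction in $H^4(G,\CC^\times)$ vanishes; see
\cite[Theorems 1.1, 1.3 and 7.12]{ENO2} and \cite{CGPW}. For cyclic $G$ this
cohomology group is zero, so an extension always exists.

Given such an extension, the equivariantization $\D^G$ is a non-degenerate
braided fusion category of Frobenius-Perron dimension $|G|^2\FPdim\C$. It
contains a Tannakian subcategory $\E\cong\Rep G$ whose centralizer is $\E'=\C^G$
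\cite[Section 4.4]{DGNO}.

\medbreak
Recall also that a fusion category of integer Frobenius-Perron dimension has a
\emph{dimensional grading} by an elementary abelian $2$-group. A simple object
lies in the neutral component exactly when its Frobenius-Perron dimension is an
integer \cite[Theorem 3.10]{GN}.

\section{Descent to a Hopf algebra with a fixed-point-free
automorphism}\label{sec-descent}

In this section $(H,R)$ is a semisimple factorizable Hopf algebra. The subspace
$$K=\{(\id\otimes f)(R):\ f\in H^*\}$$
is a Hopf subalgebra of $H$ \cite{Ra2}, and $R\in K\otimes H$. The pair $(H,R)$
has full rank exactly when $K=H$.

\begin{lemma}\label{descent}
There are a semisimple factorizable Hopf algebra $H_0$ of full rank and a
positive integer $e$ such that
$$\dim H=e^2\dim H_0,\qquad \tau^+(H)=e\,\tau^+(H_0).$$
\end{lemma}

\begin{proof}
We use induction on $\dim H$. If $K=H$ there is nothing to prove. Assume
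therefore that the integer $e_1=\dim H/\dim K$ is greater than $1$.

Let $X$ be an $H$-module. Since $R$ and $R^{-1}$ lie in $K\otimes H$, the formula
$v\otimes x\mapsto\sum R^2x\otimes R^1v$ defines a $K$-linear isomorphism
$V\otimes X\to X\otimes V$ for every $K$-module $V$. By \eqref{qt}, these maps
form a half-braiding on the restriction of $X$ to $K$, and they define a braided
tensor functor $\Rep H\to\Zc(\Rep K)$. Facts (a) and (b) of Subsection
\ref{sub-modular} give
$$\Zc(\Rep K)\cong\Rep H\boxtimes\B,$$
where $\B$ is modular. The forgetful functors $\B\to\Rep K\to\operatorname{Vect}$
compose to a fiber functor. Hence $\B^{\rev}\cong\Rep H_1$ for a semisimple
factorizable Hopf algebra $H_1$. By fact (c),
$$\dim H\,\dim H_1=(\dim K)^2,\qquad \tau^+(H)\,\tau^-(H_1)=\dim K.$$
The first equation says that $\dim H=e_1^2\dim H_1$. The second gives
$$\tau^+(H)=\frac{\dim K}{\dim H_1}\,\tau^+(H_1)=e_1\tau^+(H_1).$$
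As $\dim H_1<\dim H$, the inductive hypothesis applies to $H_1$.
\end{proof}

\begin{remark}
The algebra $A=\operatorname{Hom}_K(H,\CC)$ is commutative in $\Rep H$ for one of
its two braidings, and $\Rep H_1$ is the category of local $A$-modules; compare
\cite[Corollary 3.30]{DMNO}. When $A$ is the regular algebra of a Tannakian
subcategory, this is the neutral component of the de-equivariantization, the
construction used in \cite{DN}. We shall not need this description.
\end{remark}

\emph{From here to the end of the section, $(H,R)$ has full rank.}

\begin{lemma}\label{cayley}
There is a unique Hopf automorphism $\varphi$ of $H$ with
$(\id\otimes\varphi)(R)=R_{21}^{-1}$. It satisfies
$$(\varphi\otimes\id)(R_{21}^{-1})=R,\qquad(\varphi\otimes\varphi)(R)=R.$$
\end{lemma}

\begin{proof}
By \eqref{qt}, the formulas $\alpha(f)=(f\otimes\id)(R)$ and
$\alpha'(f)=(f\otimes\id)(R_{21}^{-1})$ define Hopf algebra maps
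$H^{*\rm cop}\to H$. The tensor $R$ is non-degenerate, and so is $R_{21}^{-1}$ by
\eqref{reverse}. Thus $\alpha$ and $\alpha'$ are bijective. The condition on
$\varphi$ says that $\varphi\alpha=\alpha'$, which proves existence and
uniqueness.

Exchange the two tensor factors in $(\id\otimes\varphi)(R)=R_{21}^{-1}$ and take
inverses. This gives the first identity. The second follows, since
$(\varphi\otimes\varphi)(R)=(\varphi\otimes\id)(R_{21}^{-1})$.
\end{proof}

For an $H$-module $M$, let $\varphi M$ be the same vector space with $h$ acting
as $\varphi(h)$. By Lemma \ref{cayley}, this defines a strict action of the
finite cyclic group $\langle\varphi\rangle$ on $\Rep H$ by ribbon
autoequivalences. A morphism $M\to\varphi M$ is a linear operator $s$ on $M$ such
that $sh=\varphi(h)s$ for all $h\in H$. Below, $\tr$ is the ordinary trace of a
linear operator.

\begin{lemma}\label{lang}
Let $s:M\to\varphi M$ be a morphism of $H$-modules. Then
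$\tr(hs)=\varepsilon(h)\tr(s)$ for all $h\in H$.
\end{lemma}

\begin{proof}
Put $f(h)=\tr(hs)$. For $a,b\in H$ we have
\begin{equation}\label{twisted}
f(b\,\varphi(a))=\tr(bsa)=f(ab).
\end{equation}
By Lemma \ref{cayley} and \eqref{reverse},
$R=\sum\varphi(\Ss(r^2))\otimes r^1$. Therefore
$$R_{21}R=\sum R^2\varphi(\Ss(r^2))\otimes R^1r^1,$$
and \eqref{twisted} gives
$$(f\otimes\id)(R_{21}R)=\sum f\big(\Ss(r^2)R^2\big)\,R^1r^1.$$
Now $(\id\otimes\Delta)(R)=\sum R^1r^1\otimes r^2\otimes R^2$. Applying the
antipode axiom to the last two factors yields
$\sum R^1r^1\otimes\Ss(r^2)R^2=1\otimes1$. Hence
$$(f\otimes\id)(R_{21}R)=f(1)1=(f(1)\varepsilon\otimes\id)(R_{21}R).$$
Since $H$ is factorizable, $f=f(1)\varepsilon$.
\end{proof}

\begin{corollary}\label{fpf}
If $X$ is a simple $H$-module and $\varphi X\cong X$, then $X$ is the trivial
module.
\end{corollary}

\begin{proof}
Let $s:X\to\varphi X$ be an isomorphism. The function $h\mapsto\tr(hs)$ is a
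matrix coefficient of $X$. It is nonzero because $H$ maps onto
$\operatorname{End}_\CC(X)$, and it is a multiple of $\varepsilon$ by Lemma
\ref{lang}. Non-isomorphic simple modules have no nonzero matrix coefficient in
common.
\end{proof}

\section{The Gauss sum of a modular category with a fixed-point-free
autoequivalence}\label{sec-gauss}

We first construct a substitute for the determinant. It counts each eigenvalue
with a weight given by the trace of a fixed operator.

\begin{lemma}\label{det}
Let $P$ be an operator of finite order on a finite dimensional complex vector
space, and let $Z(P)$ be the group of invertible operators commuting with $P$.
There is a homomorphism $\delta:Z(P)\to\CC^\times$ with the following property.
If $A\in Z(P)$ is diagonalizable, with eigenspaces $U_\mu$, and all the traces
$\tr(P|_{U_\mu})$ are rational integers, then
$$\delta(A)=\prod_\mu\mu^{\tr(P|_{U_\mu})}.$$
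\end{lemma}

\begin{proof}
Let $\zeta$ be a root of unity of the same order as $P$. The element $1$ belongs
to a $\Zz$-basis of $\Zz[\zeta]$, so there is an additive map
$\ell:\Zz[\zeta]\to\Zz$ with $\ell(1)=1$. Let $V_\xi$ be the eigenspace of $P$
for the eigenvalue $\xi$, and set
$$\delta(A)=\prod_\xi\det(A|_{V_\xi})^{\ell(\xi)},\qquad A\in Z(P).$$
This is a homomorphism. If $A$ is diagonalizable, the exponent of $\mu$ in this
product is
$$\sum_\xi\ell(\xi)\dim(V_\xi\cap U_\mu)=\ell\big(\tr(P|_{U_\mu})\big).$$
The lemma follows, because $\ell$ is the identity on $\Zz$.
\end{proof}

\begin{theorem}\label{gauss}
Let $\C$ be a modular category, and let $\varphi$ be a ribbon autoequivalence of
$\C$ whose only fixed point in $\Irr(\C)$ is $\one$. Let $n$ be the number of
$X\in\Irr(\C)$ with $\varphi X\cong X^*$. Then $n$ is odd and
$$\tau^+(\C)^2=(-1)^{(n-1)/2}\dim\C.$$
\end{theorem}

\begin{proof}
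Duality is an involution of the set $\{X\in\Irr(\C):\varphi X\cong X^*\}$. A
self-dual member of this set is fixed by $\varphi$, so it equals $\one$. Hence
$n$ is odd.

Let $P$ be the matrix of the permutation of $\Irr(\C)$ induced by $\varphi$. It
commutes with $S$, $T$ and $J$, and it satisfies $\tr(P)=1$ and $\tr(PJ)=n$. Let
$\delta$ be the homomorphism of Lemma \ref{det}. We evaluate it on three kinds of
matrices.

For a scalar $z\in\CC^\times$ we have $\delta(z\cdot\id)=z^{\tr(P)}=z$.

The $\mu$-eigenspace of $T$ is spanned by the simple objects with twist $\mu$,
and $P$ permutes this basis. The trace of $P$ on it is therefore $1$ if $\mu=1$
and $0$ otherwise. Thus $\delta(T)=1$.

The trace of $P$ on the $(-1)$-eigenspace of $J$ is
$(\tr(P)-\tr(PJ))/2=(1-n)/2$. Thus $\delta(J)=(-1)^{(n-1)/2}$.

Applying $\delta$ to the two relations \eqref{relations}, we get
$$\delta(S)=\tau^+(\C),\qquad\delta(S)^2=(-1)^{(n-1)/2}\dim\C.$$
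The theorem follows.
\end{proof}

Lemma \ref{descent}, Corollary \ref{fpf} and Theorem \ref{gauss} already show
that $\tau^+(H)^2=\pm\dim H$ for every semisimple factorizable Hopf algebra.
This is the conjecture of Sommerh\"auser and Zhu. To find the sign, we have to
compare $n$ with the dimension.

\section{The dimension of a factorizable Hopf algebra of full
rank}\label{sec-dim}

In this section $(H,R)$ is a semisimple factorizable Hopf algebra of full rank,
$\C=\Rep H$, and $\varphi$ is the automorphism of Lemma \ref{cayley}. As before,
$n$ is the number of $X\in\Irr(\C)$ with $\varphi X\cong X^*$. Every such $X$
satisfies $\varphi^2X\cong X$.

\begin{lemma}\label{indicator}
Let $X$ be a simple $H$-module, and let $t:X\to\varphi^2X$ be an isomorphism
which has finite order as a linear operator. Then $\tr(t)$ is a root of unity if
$\varphi X\cong X^*$, and $\tr(t)=0$ otherwise.
\end{lemma}

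\begin{proof}
Put $M=X\otimes\varphi X$, and consider the morphism
$$s=(\id\otimes t)\,c_{X,\varphi X}:\ M\longrightarrow
\varphi X\otimes\varphi^2X=\varphi M.$$
We compute the trace of $s$ in two ways.

Let $\sigma$ be the flip of the vector space $X\otimes X$. On $M$ the element
$R$ acts as $(\id\otimes\varphi)(R)=\sum\Ss(R^2)\otimes R^1$. Hence
$s=\sigma\circ\sum t\,\Ss(R^2)\otimes R^1$. Since
$\tr(\sigma\circ(A\otimes B))=\tr(AB)$ for any operators $A$ and $B$, we obtain
\begin{equation}\label{first}
\tr(s)=\tr(tu)=\theta_X^{-1}\tr(t).
\end{equation}

Next let $\Lambda\in H$ be the integral with $\varepsilon(\Lambda)=1$. It
projects $M$ onto the space of invariants $M^H$, and it commutes with $s$ because
$\varphi(\Lambda)=\Lambda$. By Lemma \ref{lang},
\begin{equation}\label{second}
\tr(s)=\tr(\Lambda s)=\tr(s|_{M^H}).
\end{equation}
If $\varphi X\not\cong X^*$, then $M^H=0$, and so $\tr(t)=0$.

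Suppose that $\varphi X\cong X^*$. Then $M^H$ is a line, on which $s$ acts by a
scalar $\mu$. The linear maps $c_{X,\varphi X}$ and $c_{\varphi X,\varphi^2X}$
coincide, since $(\varphi\otimes\varphi)(R)=R$. By naturality of the braiding,
$$s^2=(\id\otimes t)\,c_{\varphi X,\varphi^2X}\,(\id\otimes t)\,c_{X,\varphi X}
=(t\otimes t)\,c_{\varphi X,X}\,c_{X,\varphi X}.$$
The double braiding acts on $M^H$ by
$(\theta_X\theta_{\varphi X})^{-1}=\theta_X^{-2}$. Thus $\mu^2\theta_X^2$ is an
eigenvalue of $t\otimes t$, and $\mu$ is a root of unity. By \eqref{first} and
\eqref{second}, $\tr(t)=\theta_X\mu$.
\end{proof}

Let $\Gamma=\langle\varphi^2\rangle$. An object of the equivariantization
$\C^\Gamma$ is an $H$-module $V$ together with an isomorphism
$t_V:V\to\varphi^2V$ such that $t_V^{|\Gamma|}=\id$. Since
$t_{V\otimes V'}=t_V\otimes t_{V'}$, the formula
$$\chi(V)=\tr(t_V)$$
defines a ring homomorphism $\chi:K_0(\C^\Gamma)\to\CC$.

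\begin{lemma}\label{codegree}
We have $\sum_{V\in\Irr(\C^\Gamma)}|\chi(V)|^2=n|\Gamma|$.
\end{lemma}

\begin{proof}
Let $V\in\Irr(\C^\Gamma)$. The operator $t_V$ permutes the $H$-isotypic
components of $V$ transitively. If there is more than one, then $\chi(V)=0$.

Otherwise $V=X\otimes U$, where $X$ is a simple $H$-module with
$\varphi^2X\cong X$ and $U$ is a multiplicity space. By Schur's lemma there is an
isomorphism $t:X\to\varphi^2X$ with $t^{|\Gamma|}=\id$, and $t_V=t\otimes t'$ for
an operator $t'$ on $U$ with $(t')^{|\Gamma|}=\id$. Simplicity of $V$ forces
$\dim U=1$. Hence exactly $|\Gamma|$ simple objects of $\C^\Gamma$ lie over $X$.
By Lemma \ref{indicator}, each of them has $|\chi(V)|=1$ if
$\varphi X\cong X^*$, and $\chi(V)=0$ if not.
\end{proof}

\begin{theorem}\label{fullrank}
Let $(H,R)$ be a semisimple factorizable Hopf algebra of full rank, and let
$\varphi$ be the Hopf automorphism of $H$ with
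$(\id\otimes\varphi)(R)=R_{21}^{-1}$. Let $n$ be the number of isomorphism
classes of simple modules $X$ with $\varphi X\cong X^*$. Then:

(1)\, $\varphi$ fixes no nontrivial simple module, and $n$ is odd.

(2)\, $\tau^+(H)^2=(-1)^{(n-1)/2}\dim H$.

(3)\, $\dim H=nd^2$ for some integer $d$.
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Corollary \ref{fpf} and Theorem \ref{gauss}. For
(3), we shall find $d$ as the dimension of a simple object in an integral
gauging of $\C$.

\medbreak
Let $G=\langle\varphi\rangle$. By Subsection \ref{sub-gauge}, the action of $G$
on $\C$ extends to a faithfully graded braided $G$-crossed fusion category
$\D=\bigoplus_{g\in G}\D_g$. Its Frobenius-Perron dimension is the integer
$|G|\dim H$, so it has a dimensional grading by an elementary abelian $2$-group
$E$.

If $Y$ and $Y'$ are simple objects of $\D_g$, then $Y'\otimes Y^*$ lies in the
integral category $\D_e=\C$. Hence $Y$ and $Y'$ have the same degree in $E$. In
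this way we obtain a homomorphism $G\to E$, and it is trivial on the subgroup of
squares $\Gamma$. It follows that the braided $\Gamma$-crossed category
$\bigoplus_{g\in\Gamma}\D_g$ is integral. Its equivariantization
$$\B=\Big(\bigoplus_{g\in\Gamma}\D_g\Big)^\Gamma$$
is then an integral modular category with $\dim\B=|\Gamma|^2\dim H$. It contains
the Tannakian subcategory $\E=\Rep\Gamma$, and $\E'=\C^\Gamma$. The simple
objects of $\E$ are invertible, have trivial twist, and form the character group
$\widehat\Gamma$.

\medbreak
The algebra $K_0(\B)\otimes\CC$ is commutative and finite dimensional, so every
character of a subalgebra extends to it. Thus there is $W\in\Irr(\B)$ such that
$$\chi(V)=\chi_W(V)=s_{V,W}/d_W\qquad\text{for all }V\in\Irr(\E').$$
Let $\lambda\in\widehat\Gamma$. The scalar $\chi(\lambda)$ is the value of
$\lambda$ on a generator of $\Gamma$, so $\chi(\lambda)\neq1$ if
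$\lambda\neq\one$. By \eqref{invertible},
$\theta_{\lambda\otimes W}=\chi(\lambda)\theta_W$. Therefore
\begin{equation}\label{free}
\lambda\otimes W\not\cong W\qquad\text{for }\lambda\neq\one.
\end{equation}

For $V\in\Irr(\B)$, the map $\lambda\mapsto\chi_V(\lambda)$ is a character of
$\widehat\Gamma$, and it is trivial exactly when $V\in\E'$. Hence
$|\Gamma|^{-1}\sum_\lambda\chi_V(\lambda)$ equals $1$ for $V\in\E'$ and $0$
otherwise. Using \eqref{invertible}, then \eqref{orth} and \eqref{free}, we find
$$\sum_{V\in\Irr(\E')}|s_{V,W}|^2
=\frac1{|\Gamma|}\sum_{\lambda\in\widehat\Gamma}\ \sum_{V\in\Irr(\B)}
s_{V,\lambda\otimes W}\,\overline{s_{V,W}}
=\frac{\dim\B}{|\Gamma|}=|\Gamma|\dim H.$$
By Lemma \ref{codegree}, the left hand side equals $d_W^2\,n|\Gamma|$. Thus
$\dim H=n\,d_W^2$, and $d_W$ is an integer because $\B$ is integral.
\end{proof}

\section{The central charge of a semisimple factorizable Hopf
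algebra}\label{sec-main}

\begin{theorem}\label{main}
Let $H$ be a semisimple factorizable Hopf algebra. Then $\dim H=4^am$ for some
$a\geq 0$ and some odd integer $m$, and
$$\tau^+(H)^2=(-1)^{(m-1)/2}\dim H.$$
Equivalently, the central charge of $H$ is congruent to $m-1$ modulo $4$. In
particular, it is an even integer.
\end{theorem}

\begin{proof}
Take $H_0$ and $e$ as in Lemma \ref{descent}, and apply Theorem \ref{fullrank} to
$H_0$. We obtain an odd integer $n$ and an integer $d$ with
$$\dim H=n(ed)^2,\qquad\tau^+(H)^2=(-1)^{(n-1)/2}\dim H.$$
Write $ed=2^ab$ with $b$ odd. Then $\dim H=4^am$, where $m=nb^2\equiv n\pmod 8$.
This proves the formula. The statement on the central charge $c$ follows from
$\tau^+(H)^2=e^{\pi ic/2}\dim H$.
\end{proof}

For odd $m$, write $m^*=(-1)^{(m-1)/2}m$. The theorem says that
$\tau^+(H)=\pm2^a\sqrt{m^*}$. There is no further restriction.

\begin{proposition}\label{realize}
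Let $m$ be a positive odd integer and let $a\geq0$, with $4^am>1$. Each of the
two numbers $\pm2^a\sqrt{m^*}$ is the Gauss sum $\tau^+$ of a semisimple
factorizable Hopf algebra of dimension $4^am$.
\end{proposition}

\begin{proof}
A bicharacter $\beta$ of a finite abelian group $A$ is an $R$-matrix for the Hopf
algebra of functions on $A$. This Hopf algebra is factorizable when
$\beta(x,y)\beta(y,x)$ is non-degenerate, and its Gauss sum is
$\sum_x\beta(x,x)$.

For an odd prime $p$, take $A=\Zz/p\Zz$ and $\beta(x,y)=e^{2\pi ijxy/p}$. As $j$
runs over the units, both square roots of $p^*$ occur. For $A=(\Zz/2\Zz)^2$, the
bicharacters $(-1)^{x_1y_2}$ and $(-1)^{x_1y_1+x_1y_2+x_2y_2}$ give the Gauss
sums $2$ and $-2$. All these examples are factorizable. A suitable tensor product
of them has dimension $4^am$, and changing the bicharacter on one factor reverses
the sign of its Gauss sum.
\end{proof}

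In the next two corollaries, $H$ is semisimple and factorizable of dimension
$4^am$ with $m$ odd, and $N$ is the order of $u$. The integer $N$ divides
$(\dim H)^3$ \cite{EG}. For $q$ prime to $\dim H$, the quotient
$\chi_{\rm reg}(u^{-q})/\chi_{\rm reg}(u^{-1})$ is the \emph{Hopf symbol} of
\cite{SZ1}.

\begin{corollary}\label{symbol}
For every integer $q$ prime to $\dim H$, the Hopf symbol is a Jacobi symbol:
$$\frac{\chi_{\rm reg}(u^{-q})}{\chi_{\rm reg}(u^{-1})}=\Big(\frac qm\Big).$$
\end{corollary}

\begin{proof}
Let $\sigma_q$ be the automorphism of $\mathbb Q(e^{2\pi i/(Nm)})$ that raises
$e^{2\pi i/(Nm)}$ to the power $q$. The dimensions $d_X$ are integers, so
$\chi_{\rm reg}(u^{-q})=\sigma_q(\tau^+(H))$. The claim now follows from Theorem
\ref{main} and the classical identity
$\sigma_q(\sqrt{m^*})=\big(\frac qm\big)\sqrt{m^*}$.
\end{proof}

\begin{corollary}\label{linear}
The assignments
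$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto\frac{S}{\tau^+(H)},\qquad
\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T$$
define a linear representation of $SL(2,\Zz/N\Zz)$.
\end{corollary}

\begin{proof}
Put $S_0=S/\tau^+(H)$. By \eqref{relations}, $(S_0T)^3=S_0^2$. Theorem \ref{main}
gives $S_0^2=\pm J$, so $S_0^4=\id$. These are the defining relations of
$SL(2,\Zz)$. By \cite[Theorem II]{DLN}, the kernel of any linear lift of the
projective representation of a modular category is a congruence subgroup whose
level is the order of the image of the second generator. Here that order is $N$.
\end{proof}

Let $\mathcal W_{pt}$ be the subgroup of the Witt group of non-degenerate braided
fusion categories formed by the classes of pointed categories. It is the Witt
group of metric groups, and it is the direct sum of its subgroups
$\mathcal W_{pt}(p)$ of classes of metric $p$-groups. The group
$\mathcal W_{pt}(2)$ has order $16$ \cite[Section 5.3]{DMNO}.

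\begin{corollary}\label{witt}
Let $H$ be a semisimple factorizable Hopf algebra such that $\Rep H$ is weakly
group-theoretical. Then $\Rep H$ is Witt equivalent to $\Rep L$ for a commutative
factorizable Hopf algebra $L$. The classes that occur form a subgroup of index
$8$ in $\mathcal W_{pt}$.
\end{corollary}

\begin{proof}
The core of an integral weakly group-theoretical braided fusion category is
pointed \cite[Theorem 1.1]{Na}. Hence $\Rep H$ is Witt equivalent to the category
of a metric group $A$. If $k$ is the dimension of a maximal Tannakian subcategory
of $\Rep H$, then $\dim H=k^2|A|$ and $\tau^+(H)=k\,\tau^+(A)$ \cite[Section
6]{DGNO}.

Write $A=A_2\oplus A'$, where $A_2$ is a $2$-group and $A'$ has odd order. The
quadratic form on $A'$ is the diagonal of a bicharacter. So $A'$ comes from a
commutative factorizable Hopf algebra, and $\tau^+(A')^2=|A'|^*$. Theorem
\ref{main} now gives $\tau^+(A_2)=\pm2^b$ for some $b\geq 0$.

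The Gauss sum defines a homomorphism
$\mathcal W_{pt}(2)\to\CC^\times/2^{\Zz}$. Its image contains the values $1+i$
and $2e^{\pi i/4}$, taken on cyclic groups of orders $2$ and $4$. These generate
a group of order $16$, so the homomorphism is injective. Thus $A_2$ is Witt
equivalent to one of the two metric groups of order $4$ in the proof of
Proposition \ref{realize}, and this proves the first assertion. The classes that
occur are exactly those whose component in $\mathcal W_{pt}(2)$ maps to $\pm1$,
which proves the second.
\end{proof}

\begin{remark}
Factorizability cannot be omitted from the statement on the central charge. The
bicharacter $i^{xy}$ of $\Zz/4\Zz$ gives a quasitriangular Hopf algebra with
$\tau^\pm=2\pm2i$.

Theorem \ref{main} can also be read as an obstruction to fiber functors. An
integral modular category has none if its central charge is odd, or if the
exponent of $2$ in its dimension is odd. This applies to every integral almost
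square-free modular category of dimension $2^{2j+1}d$ with $d$ odd, in the case
$q=2$ where the nilpotency theorem of \cite{DN} is not available. It also applies
to the integral metaplectic categories $SO(2k^2)_2$, $k\geq2$, which have
dimension $8k^2$.
\end{remark}

\end{document}
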